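\documentclass[a4paper,11pt]{article}

\usepackage{fullpage,amsthm,amsmath,amssymb,url}
\usepackage{tikz}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\MD}{\mathsf{MD}}
\newcommand{\Sweep}{\mathsf{Sweep}}
\newcommand{\Scan}{\mathsf{Scan}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Mprime}{\mathsf{prime}}
\newcommand{\Mseries}{\mathsf{series}}
\newcommand{\Mparallel}{\mathsf{parallel}}

\title{\textbf{A linear time modular decomposition algorithm\\ via two LexBFS sweeps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The modular decomposition tree $\MD(G)$ of a graph $G$ with $n$ vertices and $m$ edges can be computed in $O(n+m)$ time. We give a short proof of this theorem. We run LexBFS on the complement of $G$ and then on $G$, each time writing every visited vertex between its neighbours and its non-neighbours. In the resulting order every strong module is consecutive, except possibly for series and parallel children of prime nodes. One scan with a stack finds the consecutive strong modules, and one round of twin detection finds the others. The algorithm is deterministic, is not recursive, and uses only arrays, lists and a stack. Its proof relies on nothing but Gallai's description of the modules of a graph.
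\end{abstract}

\section{Introduction}

Many graphs are best understood as being built from smaller ones by substituting graphs for vertices. A substitution leaves behind a \emph{module}: a set of vertices that no outside vertex can tell apart. Gallai~\cite{Gallai67} showed that all the modules of a graph $G$ are described by a single tree, the \emph{modular decomposition tree} $\MD(G)$. Computing this tree is the first step of many algorithms, for instance for transitive orientation and for the recognition of permutation graphs. We refer to the survey~\cite{HP10} for background and applications.

It has been known since 1994 that $\MD(G)$ can be computed in linear time. The purpose of this paper is to prove this fact completely in a few pages.

\subsection{Previous algorithms}

The first linear time algorithms, by McConnell and Spinrad~\cite{MS99} and by Cournier and Habib~\cite{CH94}, are intricate. Attempts to simplify them have followed three lines.

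\paragraph{Recursing around a pivot.}
Ehrenfeucht, Gabow, McConnell and Sullivan~\cite{EGMS94} choose a vertex $x$, decompose the maximal modules that avoid $x$, and then compute the chain of strong modules that contain $x$. Their algorithm is quadratic. Dahlhaus, Gustedt and McConnell~\cite{DGM01} obtained an $O(n+m\,\alpha(m,n))$ algorithm along these lines, and a linear one by means of further data structures.

\paragraph{Ordering the vertices first.}
A \emph{factoring permutation} is a vertex ordering in which every strong module is consecutive. Given one, $\MD(G)$ can be recovered in linear time~\cite{CHM02,BCMR08}. The difficulty is to find the permutation. Partition refinement does so in $O(n+m\log n)$ time~\cite{HPV99}, and there are simple linear time methods for chordal graphs~\cite{HM99} and for cographs~\cite{HP05}. The linear time method proposed for all graphs in~\cite{HMP04} contains an error, as reported in~\cite{CHPT24}.

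\paragraph{Combining the two.}
To our knowledge, the simplest linear time algorithm so far is that of Corneil, Habib, Paul and Tedder~\cite{CHPT24}. It was announced in~\cite{TCHP08}; see~\cite{AP24} and the appendix of~\cite{CHPT24} about a flaw in that announcement. The algorithm recurses on the slices of a Lexicographic Breadth-First Search (LexBFS)~\cite{RTL76}. Each call marks the trees of its slices, cuts and reorders them, gathers the pieces into clusters, parses the sequence of clusters, and assembles a new tree. The cost of each of these operations has to be charged to the edges running between slices.

\subsection{Two sweeps and an almost factoring permutation}

We order the vertices first, but we ask for slightly less than a factoring permutation. A module can fail to be consecutive for two reasons: it is interrupted by one of its neighbours, or by one of its non-neighbours. We remove these two obstructions one at a time, with the same procedure. This procedure, called a \emph{sweep}, is a LexBFS that leaves each visited vertex between the neighbours and the non-neighbours with which it was tied. It has two properties (Lemma~\ref{lem_sweep}):
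\begin{itemize}
\item in its output, a connected module is not interrupted by a non-neighbour;
\item a module that no neighbour interrupts in the order used to break ties is not interrupted by a neighbour in the output either.
\end{itemize}
Hence a sweep of $\overline G$ followed by a sweep of $G$ makes every prime node of $\MD(G)$ consecutive. It follows at once that the children of series and parallel nodes are consecutive too. The only strong modules that can remain scattered are therefore series or parallel children of prime nodes, and these are easily recognized afterwards as classes of twins. No tree is built until the order is final, so the slice decomposition, the recursion, and the marking, reordering and clustering of trees are not needed.

The ingredients have earlier sources. The implementation of LexBFS by partition refinement is from~\cite{HMPV00}. Sweeping a graph and its complement, with the first sweep breaking the ties of the second, is the idea of the cograph recognition algorithm of Bretscher, Corneil, Habib and Paul~\cite{BCHP08}. They asked whether their algorithm extends to a comparably easy one for modular decomposition, and our result can be read as a positive answer. Placing a pivot between its neighbours and its non-neighbours is done in~\cite{HPV99,HP05,CHPT24}, and Lemma~\ref{lem_sweep}(a) is close to the analysis in~\cite{CHPT24} of how a module meets the slices of its first vertex. Our scan is a variant of the parsing algorithms of~\cite{CHM02,BCMR08}, from which we take the use of the extreme vertices distinguishing two consecutive vertices. What is new, as far as we know, is Theorem~\ref{th_order}, which describes the effect of the two sweeps on an arbitrary graph, and the fact that so weak a guarantee is enough.

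\subsection{Organization of the paper}

Section~\ref{sec_prelim} fixes notation and recalls Gallai's theorem. Section~\ref{sec_order} computes the vertex ordering, and Section~\ref{sec_scan} turns it into a tree of modules. Section~\ref{sec_full} completes this tree into $\MD(G)$ and proves the main result, Theorem~\ref{th_main}.

\section{Preliminaries}
\label{sec_prelim}

\subsection{Basic concepts}

Throughout, $G=(V,E)$ is a simple undirected graph with $n\geq 1$ vertices and $m$ edges, given by adjacency lists. Its complement is $\overline G$. We write $N(x)$ for the neighbourhood of $x$ and $N[x]=N(x)\cup\{x\}$, with a subscript when the graph needs to be specified. A set $M\subseteq V$ is \emph{connected} if $G[M]$ is connected, and \emph{co-connected} if $\overline G[M]$ is. Every non-empty set has at least one of these two properties. Two sets \emph{overlap} if they intersect and neither contains the other.

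Let $\sigma$ be an ordering of $V$. A vertex $z\notin M$ \emph{interrupts} $M$ in $\sigma$ if it lies between two vertices of $M$. A set that no vertex interrupts is a \emph{factor} of $\sigma$. In an ordered partition of $V$, we say that $u$ is \emph{left of} $v$ if the part of $u$ comes strictly before the part of $v$.

\subsection{Modular decomposition}

\begin{definition}
A non-empty set $M\subseteq V$ is a \emph{module} if every vertex outside $M$ is either adjacent to all of $M$, and is then called a \emph{neighbour} of $M$, or adjacent to no vertex of $M$, and is then called a \emph{non-neighbour} of $M$. A module is \emph{strong} if it overlaps no module.
\end{definition}

The graphs $G$ and $\overline G$ have the same modules, with neighbours and non-neighbours exchanged. Between two disjoint modules either all edges are present, in which case the modules are \emph{adjacent}, or none is.

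A \emph{tree of modules} is a rooted tree whose nodes are modules, whose root is $V$, whose leaves are the singletons, and in which every internal node is partitioned by its children, of which there are at least two. Such a tree has fewer than $2n$ nodes, and a node properly contained in a node $X$ lies within one child of $X$. The strong modules form a tree of modules. This tree, labelled with the types below, is $\MD(G)$.

\begin{theorem}[Gallai~\cite{Gallai67}; see also~\cite{CHM81,HP10}] \label{th_gallai}
Every internal node $M$ of $\MD(G)$ is of exactly one of three types:
\begin{itemize}
\item $\Mparallel$: $M$ is not connected, and its children are the components of $G[M]$;
\item $\Mseries$: $M$ is not co-connected, and its children are the components of $\overline G[M]$;
\item $\Mprime$: $M$ is connected and co-connected, it has at least four children, and every module properly contained in $M$ lies within one of them.
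\end{itemize}
Call the series and parallel nodes \emph{degenerate}. A set of at least two vertices is a module if and only if it is a prime node or the union of two or more (possibly all) children of a degenerate node.
\end{theorem}

In particular, a degenerate node has no child of its own type. From now on, \emph{prime node} and \emph{degenerate node} always refer to nodes of $\MD(G)$.

\section{Ordering the vertices}
\label{sec_order}

\subsection{One sweep}

Algorithm~\ref{alg_sweep} refines an ordered partition of $V$ until all its parts are singletons. The vertex $x$ visited at a step is the \emph{pivot} of that step, and from then on it forms a part by itself. The pivots are chosen in a LexBFS order. The output, however, is the final partition and not the order of the visits.

\begin{algorithm}[ht]
\KwIn{A graph $H$ on $V$ and an ordering $\pi$ of $V$.}
\KwOut{An ordering of $V$.}
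$\mathcal P\leftarrow\langle V\rangle$, with every vertex unvisited\;
\While{some vertex is unvisited}{
  let $X$ be the leftmost part of $\mathcal P$ that contains an unvisited vertex\;
  let $x$ be the vertex of $X$ that comes first in $\pi$, and mark $x$ as visited\;
  replace every part $Y$ by $\langle\, Y\cap N_H(x),\ Y\cap\{x\},\ Y\setminus N_H[x]\,\rangle$, omitting empty sets\;
}
\Return{$\mathcal P$}\;
\caption{$\Sweep(H,\pi)$ \label{alg_sweep}}
\end{algorithm}

In the next lemma and its proof, adjacency refers to $H$.

\begin{lemma} \label{lem_sweep}
Let $M$ be a module of $H$ and let $\sigma=\Sweep(H,\pi)$.
\begin{enumerate}
\item[(a)] If $H[M]$ is connected, then no non-neighbour of $M$ interrupts $M$ in $\sigma$.
\item[(b)] If no neighbour of $M$ interrupts $M$ in $\pi$, then none does in $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be the first vertex of $M$ to be visited, and let $X$ be the part from which it is chosen. The earlier pivots lie outside $M$ and do not split it, so $M\subseteq X$. Parts are split in place, so only vertices of $X$ can interrupt $M$ in $\sigma$. Moreover, everything left of $X$ is already visited, so the next $|X|$ pivots, starting with $x$, are the vertices of $X$. Let $A$ and $Z$ be the sets of neighbours and of non-neighbours of $M$ in $X$.

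\smallskip
(a) We may assume $Z\neq\emptyset$, and we show that $M$ ends up left of $Z$. Let $z_0$ be the first vertex of $Z$ to be visited. Consider the steps from that of $x$ up to, but excluding, that of $z_0$. The pivot $y$ of such a step is in $A\cup M$. Let $u\in M$ and $z\in Z$; they start in the same part. If $y\in A$ then $u\in N(y)$, and if $y\in M$ then $z\notin N[y]$. So none of these steps puts $z$ left of $u$. Furthermore, after a step with $y\in M$ and $u\in N[y]$, the vertex $u$ is left of $z$.

Suppose that $M$ still has an unvisited vertex when $z_0$ is chosen. Since $x$ is visited and $H[M]$ is connected, some unvisited $u\in M$ has a visited neighbour in $M$. Then $u$ is left of $z_0$, which contradicts the choice of the leftmost part. Hence every vertex of $M$ has been a pivot by then, and so is left of every vertex of $Z$.

\smallskip
(b) We may assume $A\neq\emptyset$, and we show that $A$ ends up left of $M$. In $\pi$, the vertex $x$ precedes all of $A$, and no vertex of $A$ interrupts $M$. So all of $M$ precedes all of $A$ in $\pi$. After the step of $x$, the leftmost part inside $X$ is $Y=X\cap N(x)$, and it satisfies $A\subseteq Y\subseteq A\cup M$. The next pivot $y$ is chosen from $Y$. If $Y$ meets $M$, then $y\in M$, and the leftmost part inside $X$ becomes the smaller set $Y\cap N(y)$, which satisfies the same two inclusions. Repeating this, we reach a moment at which the leftmost part inside $X$ is $A$ itself.
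\end{proof}

\begin{lemma} \label{lem_sweep_time}
Given $G$ and $\pi$, both $\Sweep(G,\pi)$ and $\Sweep(\overline G,\pi)$ can be computed in $O(n+m)$ time.
\end{lemma}

\begin{proof}
First sort the adjacency lists of $G$ by $\pi$: take the vertices in that order and append each to the new lists of its neighbours. Keep the parts in a doubly linked list. Keep each part as a doubly linked list sorted by $\pi$, and let each vertex point to its part. Whenever the first part is a visited singleton, move it to the output. Then $X$ is always the first part and $x$ is its first vertex.

To perform a step with $H=G$, remove $x$ from $X$ and go through $N_G(x)$. Move each unvisited neighbour from its part $Y$ to the end of a new part, created immediately left of $Y$ when $Y$ is first touched in this step. Then insert $\{x\}$ immediately left of what remains of $X$, and delete the parts that have been emptied. For $H=\overline G$, do the same, still with $N_G(x)$, but with \emph{right} in place of \emph{left}. The parts remain sorted, and the step costs $O(1+|N_G(x)|)$.
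\end{proof}

\subsection{Two sweeps}

\begin{theorem} \label{th_order}
Let $\tau$ be any ordering of $V$, let $\pi=\Sweep(\overline G,\tau)$, and let $\sigma=\Sweep(G,\pi)$. Then every prime node, and every child of a degenerate node, is a factor of $\sigma$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem_sweep}(a), applied to the second sweep, gives:
\begin{enumerate}
\item[(1)] no connected module is interrupted in $\sigma$ by a non-neighbour.
\end{enumerate}
Applied to the first sweep, it shows that no co-connected module is interrupted in $\pi$ by one of its neighbours in $G$. By Lemma~\ref{lem_sweep}(b), the second sweep preserves this:
\begin{enumerate}
\item[(2)] no co-connected module is interrupted in $\sigma$ by a neighbour.
\end{enumerate}
A prime node is connected and co-connected, so it is a factor of $\sigma$.

Let $M$ be a child of a series node $D$, and suppose that $z$ interrupts $M$. As $M$ is co-connected, $z$ is a non-neighbour of $M$ by (2). All vertices of $D\setminus M$ are neighbours of $M$, so $z\notin D$. Thus $z$ is a non-neighbour of $D$ that interrupts $D$. Since $D$ is connected, this contradicts (1). For a child of a parallel node, exchange the roles of (1) and (2).
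\end{proof}

The remaining strong modules need not be factors, as Figure~\ref{fig_example} shows.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[thick,scale=0.8,
  vx/.style={circle,fill=black,inner sep=0pt,minimum width=4pt}]
\node[vx,label=left:$s$] (s) at (0,2.2) {};
\node[vx,label=left:$t$] (t) at (0,0.8) {};
\node[vx,label=above:$p$] (p) at (1.2,1.5) {};
\node[vx,label=above:$q$] (q) at (2.4,1.5) {};
\node[vx,label=right:$v_1$] (v1) at (3.9,3) {};
\node[vx,label=right:$v_2$] (v2) at (3.9,2) {};
\node[vx,label=right:$v_3$] (v3) at (3.9,1) {};
\node[vx,label=right:$v_4$] (v4) at (3.9,0) {};
\draw (s)--(p) (t)--(p) (p)--(q) (q)--(v1) (q)--(v2) (q)--(v3) (q)--(v4);
\draw (v1)--(v2) (v2)--(v3) (v3)--(v4);
\begin{scope}[xshift=7.5cm]
\node[vx] (R) at (3,3) {};
\node[vx] (P) at (5.5,1.6) {};
\draw (R)--(P);
\foreach \i/\name in {0/p,1/t,2/q,3/s}{
  \node[vx,label=below:$\name$] (L\i) at (\i,0.3) {};
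  \draw (R)--(L\i);
}
\foreach \i/\j in {4/3,5/4,6/2,7/1}{
  \node[vx,label=below:$v_{\j}$] (L\i) at (\i,0.3) {};
  \draw (P)--(L\i);
}
\end{scope}
\end{tikzpicture}
\end{center}
\caption{On the left, a graph $G$. Starting from $\tau=\langle s,v_2,v_4,t,v_1,v_3,q,p\rangle$, the two sweeps give $\pi=\langle t,v_4,v_2,v_1,v_3,q,s,p\rangle$ and $\sigma=\langle p,t,q,s,v_3,v_4,v_2,v_1\rangle$. On the right, the tree that Algorithm~\ref{alg_scan} builds from $\sigma$. The parallel node $\{s,t\}$, a child of the prime root, is interrupted by $q$. It is recovered in Section~\ref{sec_full}. \label{fig_example}}
\end{figure}

\section{From the ordering to a tree of modules}
\label{sec_scan}

In this section $\sigma$ is any ordering of $V$. We rename the vertices $1,\dots,n$ in that order, so that the non-empty factors are the intervals $[a,b]$. For $1\leq i<n$, let $\ell_i$ and $r_i$ be the smallest and the largest element of
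$$\{i,i+1\}\cup\big(N(i)\setminus N(i+1)\big)\cup\big(N(i+1)\setminus N(i)\big).$$
A vertex outside an interval distinguishes two of its vertices if and only if it distinguishes two consecutive ones. This gives the following test.

\begin{observation} \label{obs_test}
The interval $[a,b]$ is a module if and only if $a\leq \ell_i$ and $r_i\leq b$ for all $a\leq i<b$.
\end{observation}

Algorithm~\ref{alg_scan} reads the vertices from left to right and builds a tree from the bottom up. Its stack holds \emph{records} $(L,\ell,r)$, where $L$ is a list of consecutive nodes that have no parent yet. The \emph{start} of a record is the first vertex of the first node of $L$. We call the iteration of the outer loop that reads $b$ \emph{round $b$}.

\begin{algorithm}[ht]
\KwIn{A graph $G$ whose vertices are numbered $1,\dots,n$ according to $\sigma$.}
\KwOut{An ordered tree of modules, all of whose nodes are factors of $\sigma$.}
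compute $\ell_i$ and $r_i$ for $1\leq i<n$, and create an empty stack\;
\For{$b=1$ \KwTo $n$}{
  $X\leftarrow$ the leaf $\{b\}$\;
  \While{the stack is not empty and its top record $(L,\ell,r)$ has $r\leq b$}{
    pop this record, and let $a$ be its start\;
    \eIf{$\ell\geq a$}{
      $X\leftarrow$ a new node whose children are the nodes of $L$ followed by $X$\;
    }{
      replace the new top record $(L',\ell',r')$ by $(L'\cdot L,\ \min(\ell',\ell),\ \max(r',r))$\;
    }
  }
  \lIf{$b<n$}{push $(\langle X\rangle,\ell_b,r_b)$}
}
\Return{the tree rooted at $X$}\;
\caption{$\Scan(G,\sigma)$ \label{alg_scan}}
\end{algorithm}

\begin{lemma} \label{lem_scan}
Algorithm~\ref{alg_scan} runs in $O(n+m)$ time and returns a tree of modules $\T$ whose nodes are factors of $\sigma$. Every module that is a factor of $\sigma$ and overlaps no node of $\T$ is a node of $\T$.
\end{lemma}

\begin{proof}
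The following invariants hold whenever the while condition is tested in round $b$.
\begin{enumerate}
\item[(i)] The nodes in the records, from bottom to top, followed by $X$, partition $[1,b]$ into consecutive intervals.
\item[(ii)] In a record $(L,\ell,r)$, we have $\ell=\min \ell_i$ and $r=\max r_i$, where $i$ ranges over the last vertices of the nodes of $L$.
\item[(iii)] Every node created so far is a module.
\end{enumerate}
Invariants (i) and (ii) are immediate. Note that $\ell<a$ implies $a>1$, so the record $(L',\ell',r')$ exists when it is needed. For (iii), let $[a,b]$ be a new node and let $a\leq i<b$. If $i$ and $i+1$ lie in the same child, then this child is a module and contains $[\ell_i,r_i]$. Otherwise $i$ is the last vertex of a node of $L$, and $a\leq\ell\leq\ell_i$ and $r_i\leq r\leq b$. So $[a,b]$ is a module by Observation~\ref{obs_test}. In round $n$ the test $r\leq n$ never fails, so the stack is emptied and the root is $V$.

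Each pair $\ell_i,r_i$ is found in time $O(1+|N(i)|+|N(i+1)|)$ by marking the two neighbourhoods. An iteration of the while loop takes constant time and lowers the stack by one, and there are $n-1$ pushes. The total time is $O(n+m)$.

Now let $M=[a,b]$, with $a<b$, be a module that overlaps no node of $\T$. A node created in a round $c$ with $a\leq c<b$ ends at $c$, so it cannot start before $a$, or it would overlap $M$. In particular, round $a$ ends by pushing a record with start $a$. Up to and including round $b$, a record with start at least $a$ satisfies $\ell\geq a$ and $r\leq b$, by (ii) and Observation~\ref{obs_test}. So the record with start $a$ is never merged into the one below it. If it is used to create a node in a round $c<b$, then no further node is created in that round, since that node would start before $a$, and a record with start $a$ is pushed again. Hence there is a record with start $a$ when round $b$ begins. This record and all those above it have $r\leq b$, so the while loop continues until it pops this record and creates the node $[a,b]$.
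\end{proof}

\begin{corollary} \label{cor_strong}
Every strong module that is a factor of $\sigma$ is a node of $\T$.
\end{corollary}

\section{Twins and the full algorithm}
\label{sec_full}

\subsection{Recovering the missing modules}

From now on, $\sigma$ is the ordering of Theorem~\ref{th_order} and $\T=\Scan(G,\sigma)$. By Theorem~\ref{th_order} and Corollary~\ref{cor_strong},
\begin{equation}
\text{all prime nodes and all children of degenerate nodes are nodes of $\T$.} \tag{$\ast$}
\end{equation}
Two children of a node of $\T$ are \emph{twins} if their union is a module.

\begin{lemma} \label{lem_twins}
Let $X$ be an internal node of $\T$, with children $Y_1,\dots,Y_k$ in this order. Then $X$ is a prime node if and only if $k\geq 3$. In that case each $Y_i$ lies within a child of $X$ in $\MD(G)$, and two of them lie within the same child if and only if they are twins.
\end{lemma}

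\begin{proof}
Suppose that $X$ is not a prime node. By Theorem~\ref{th_gallai}, it is the union of two or more children of a degenerate node $D$. By $(\ast)$, each of these lies within some $Y_i$. So $Y_1\cup Y_2$ is a union of children of $D$, and hence a module. It is a factor and overlaps no node of $\T$, so by Lemma~\ref{lem_scan} it is a node of $\T$. Thus $k=2$.

Suppose that $X$ is a prime node. By Theorem~\ref{th_gallai}, each $Y_i$ lies within a child of $X$ in $\MD(G)$, so $k\geq 4$. The union of two twins is a module properly contained in $X$, so it also lies within one child. Conversely, let $Y_i$ and $Y_j$, with $i\neq j$, lie within the same child $C$. Then $Y_i\subsetneq C\subsetneq X$, so $C$ is not a node of $\T$. By $(\ast)$, the node $C$ is degenerate and each of its children lies within one of $Y_1,\dots,Y_k$. So $Y_i\cup Y_j$ is a union of children of $C$, and hence a module.
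\end{proof}

When $k\geq3$, the children of $X$ in $\T$ thus fall into \emph{twin classes}, whose unions are the children of $X$ in $\MD(G)$. The members of a class are pairwise adjacent or pairwise non-adjacent, since they are unions of children of one degenerate node.

\begin{lemma} \label{lem_twins_time}
In $O(n+m)$ total time, one can find the twin classes at all nodes of $\T$ with at least three children, decide for each class whether its members are adjacent, and decide for each node with two children whether these are adjacent.
\end{lemma}

\begin{proof}
For a node $X$ with children $Y_1,\dots,Y_k$, let $y_i$ be the first vertex of $Y_i$ and let $Q_X=G[\{y_1,\dots,y_k\}]$. To build $Q_X$, mark $y_1,\dots,y_k$, read the adjacency lists of $y_2,\dots,y_k$, and erase the marks. The list of $y_1$ is not needed, because every edge of $Q_X$ has another end. The list of a vertex $v$ is read for at most one node $X$, namely the parent of the largest node whose first vertex is $v$. So all the graphs $Q_X$ are built in $O(n+m)$ time.

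The children $Y_i$ and $Y_j$ are adjacent if and only if $y_i$ and $y_j$ are, which settles the case $k=2$. Since $X$ and its children are modules, $Y_i$ and $Y_j$ are non-adjacent twins if and only if $N_{Q_X}(y_i)=N_{Q_X}(y_j)$, and adjacent twins if and only if $N_{Q_X}[y_i]=N_{Q_X}[y_j]$. To group the vertices of $Q_X$ by equal neighbourhoods, start from a single part and split all parts by each set $N_{Q_X}(y_h)$ in turn, as in Lemma~\ref{lem_sweep_time}. Do the same with the sets $N_{Q_X}[y_h]$. This takes time linear in the size of $Q_X$, and the non-singleton parts of the two resulting partitions are the non-singleton twin classes.
\end{proof}

\subsection{The full algorithm}

\begin{algorithm}[ht]
\KwIn{A graph $G=(V,E)$.}
\KwOut{The modular decomposition tree $\MD(G)$.}
$\pi\leftarrow\Sweep(\overline G,\tau)$, for an arbitrary ordering $\tau$ of $V$\;
$\sigma\leftarrow\Sweep(G,\pi)$\;
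$\T\leftarrow\Scan(G,\sigma)$\;
label $\Mprime$ every node of $\T$ with at least three children, and gather each non-singleton twin class of its children under a new child\; \nllabel{line_twins}
label every other internal node $\Mseries$ if its children are pairwise adjacent, and $\Mparallel$ otherwise\; \nllabel{line_label}
contract every tree edge whose ends are both $\Mseries$ or both $\Mparallel$\; \nllabel{line_contract}
\Return{the resulting tree}\;
\caption{Modular decomposition \label{alg_MD}}
\end{algorithm}

\begin{theorem} \label{th_main}
For every graph $G$ with $n$ vertices and $m$ edges, Algorithm~\ref{alg_MD} returns $\MD(G)$ and runs in $O(n+m)$ time.
\end{theorem}

\begin{proof}
Lines 1 to~\ref{line_label} take $O(n+m)$ time by Lemmas~\ref{lem_sweep_time}, \ref{lem_scan} and~\ref{lem_twins_time}. Line~\ref{line_contract} is one top-down traversal of a tree with fewer than $2n$ nodes.

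Let $\T'$ be the tree of modules obtained after line~\ref{line_twins}. Every strong module is a node of $\T'$: this holds for the root, for the children of degenerate nodes by $(\ast)$, and for the children of prime nodes by $(\ast)$ and Lemma~\ref{lem_twins}. For the same reasons, the nodes labelled $\Mprime$ are exactly the prime nodes.

Let $X$ be any other internal node of $\T'$. By Theorem~\ref{th_gallai}, it is the union of two or more children of a degenerate node $D(X)$, which is the smallest strong module containing $X$. These children are nodes of $\T'$, so the children of $X$ in $\T'$ are unions of children of $D(X)$. Therefore line~\ref{line_label} gives $X$ the type of $D(X)$. It remains to check that line~\ref{line_contract} merges $X$ into its parent $X'$ exactly when $X$ is not strong.

If $X$ is not strong, then $X\subsetneq X'\subseteq D(X)$, because $D(X)$ is a node of $\T'$. So $X'$ is not a prime node, $D(X')=D(X)$, and the two labels agree. If $X$ is strong, it is kept when it is the root or when $X'$ is prime. Otherwise $X$ is a union of children of $D(X')$ and is a strong module properly contained in $D(X')$, so it is a single child of $D(X')$. Its type then differs from that of $D(X')$, so the labels of $X$ and $X'$ differ. The final tree thus consists of the strong modules, each labelled with its type.
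\end{proof}

\section{Conclusion and perspectives}

Modular decomposition in linear time reduces to two sweeps, one scan and one round of twin detection. The only point at which the structure of LexBFS enters the proof is Lemma~\ref{lem_sweep}. A factoring permutation can of course be read off the leaves of the final tree.

Two questions seem natural. The first is whether the ordering $\sigma$ also leads to a short linear time algorithm for transitive orientation, a problem solved together with modular decomposition in~\cite{MS99}. The second is whether the method extends to directed graphs, where an outside vertex can be related to a module in four ways instead of two.

\end{document}
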